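\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}

\title[Tubes with constant higher order mean curvatures]{On tubes with constant higher order mean curvatures: a short proof of Ge's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
J. Q. Ge proved that if certain power sums of the principal curvatures are constant on the tubes around a submanifold, then certain traces of its shape operator and of the ambient Jacobi operator are constant. We give a short proof, which treats all orders at once and needs one hypothesis fewer from order five on. The principal curvatures of a thin tube, multiplied by the radius, gather near $0$ and near $-1$, and the invariants are read off by summing three explicit polynomials over them. We also reprove Ge's theorems on hypersurfaces and sharpen his filtration for focal submanifolds.
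\end{abstract}

\maketitle

\section{Introduction}

A hypersurface is \emph{isoparametric} when it and all sufficiently close parallel hypersurfaces have constant mean curvature. In real space forms, Cartan \cite{Ca} showed that this amounts to having constant principal curvatures. Ge, Tang and Yan \cite{GTY} extended this to curvature-adapted hypersurfaces of locally rank one symmetric spaces.

A parallel family may collapse onto a focal submanifold, and one asks what the latter inherits. In spheres it is minimal by Nomizu \cite{No} and has constant principal curvatures by M\"unzner \cite{Mu}. In a general complete manifold, minimality was stated by Wang \cite{Wa} and proved by Ge and Tang \cite{GT}, who also showed that constancy of the principal curvatures passes from the tubes to the focal submanifold. Ge \cite{Ge} treated the harder situation in which only a few power sums of the principal curvatures of the tubes are constant. His proof expands the shape operator in Fermi coordinates, enumerates the noncommuting monomials in the traces of its powers, and cancels most of them by recursions for their multiplicities. The purpose of this paper is to give a proof that needs none of these three steps.

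We first fix the notation, which follows \cite{Ge}. Let $M^m$ be a submanifold of a Riemannian manifold $N^{n+1}$, with normal bundle $\cV M$ and unit normal bundle $\cV_1M$. For $\nu\in\cV_1M$ over $p\in M$, let $S_\nu$ be the shape operator and put $Q_k^\nu=\tr S_\nu^k$. With the convention $R_{vw}=\nabla_{[v,w]}-[\nabla_v,\nabla_w]$, the \emph{Jacobi operator} and the \emph{covariant Jacobi operator} are
\[
K_\nu v=R_{\nu v}\nu,\qquad \cK_\nu v=(\nabla_\nu R)_{\nu v}\nu .
\]
Their diagonal blocks with respect to the splitting
\begin{equation}\label{split}
\nu^\bot=\cT_pM\oplus(\cV_pM\cap\nu^\bot)
\end{equation}
are denoted by $K_\nu^\top,K_\nu^\bot$ and $\cK_\nu^\top,\cK_\nu^\bot$. Replacing $\nu$ by $-\nu$ preserves $K_\nu$ and changes the signs of $S_\nu$ and $\cK_\nu$.

Let $M_t=\{\exp(t\nu):\nu\in\cV_1M\}$, $0<t<\varepsilon$, be the tubes around $M$, and let $S(t)$ be the shape operator of $M_t$ for the outward normal. The \emph{$k$-th order mean curvature} of $M_t$ is $Q_k=\tr S(t)^k$. We say that $Q_k$ is \emph{constant on the tubes} if its value at $\exp(t\nu)$ depends only on $t$. An expression in $\nu$ is called \emph{constant} if it takes a single value on all of $\cV_1M$.

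We begin with hypersurfaces. A hypersurface is \emph{curvature-adapted} if $S_\nu$ commutes with $K_\nu$, which is automatic in a real space form. The following statement combines Theorems 1.1 and 1.2 of \cite{Ge}.

\begin{thm}\label{hyper}
Let $M^n$ be a connected curvature-adapted hypersurface of a real space form or of a locally rank one symmetric space, and let $k\geq1$. The principal curvatures of $M$ are constant if and only if $Q_k$ is constant on each nearby parallel hypersurface.
\end{thm}

The main result concerns arbitrary submanifolds of arbitrary Riemannian manifolds.

\begin{thm}\label{main}
Let $l\geq1$ and $d=[l/2]$, and suppose that $Q_l,Q_{l+1},\dots,Q_{l+d}$ are constant on the tubes around $M^m\subset N^{n+1}$. Then the following are constant:
\begin{itemize}
\item[(i)] $Q_l^\nu$;
\item[(ii)] $\tr\big((K_\nu^\bot)^d\big)$ if $l$ is even, and $\tr\big((K_\nu^\bot)^{d-1}\cK_\nu^\bot\big)$ if $l\geq3$ is odd;
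\item[(iii)] $\tr\big(S_\nu^{l-2}K_\nu^\top\big)$, provided that $l\geq2$ and $Q_{l-1}$ is also constant on the tubes.
\end{itemize}
For odd $l$ these constants are zero.
\end{thm}

\begin{rem}
This contains Theorem 1.3 of \cite{Ge}. There the cases $l\leq4$ are computed one by one, and for $l\geq5$ the constancy of $Q_{l+d+1}$ is assumed as well.
\end{rem}

The proof of Theorem \ref{main} consists of Propositions \ref{blocks} and \ref{three}, and uses only the Jacobi equation and the implicit function theorem. It produces three combinations of the invariants above. For $l\geq2$ and $d=[l/2]$, put
\[
b_l=\tr\big(S_\nu^{l-2}K_\nu^\top\big),\qquad
c_l=\begin{cases}
\dfrac{1}{d\,3^{d}}\tr\big((K_\nu^\bot)^d\big),& l=2d,\\[3mm]
-\dfrac{1}{4\cdot3^{d-1}}\tr\big((K_\nu^\bot)^{d-1}\cK_\nu^\bot\big),& l=2d+1,
\end{cases}
\]
and
\begin{equation}\label{E}
E_{l,0}=b_l+\frac{l+d-1}{l}\,Q_l^\nu+c_l,\qquad
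E_{l,1}=\frac1l\,Q_l^\nu-c_l,\qquad
E_{l,2}=c_l .
\end{equation}

Finally we turn to focal submanifolds. Following \cite{GTY}, a non-constant smooth function $f$ is \emph{$k$-isoparametric} if $|\nabla f|^2$ is a smooth function of $f$ and the traces of the first $k$ powers of its Hessian are continuous functions of $f$. Its \emph{focal submanifolds} are the components of its singular level sets.

\begin{thm}\label{focal}
Let $M^m$ be a focal submanifold of a $k$-isoparametric function on a complete Riemannian manifold $N^{n+1}$, $1\leq k\leq n$. Then $M$ is minimal and
\begin{equation}\label{cubic}
Q_3^\nu+\tr(S_\nu K_\nu^\top)+\tfrac12\tr\cK_\nu^\top+\tfrac14\tr\cK_\nu^\bot=0 .
\end{equation}
For $l\geq2$ and $j=0,1,2$ with $l+[l/2]-2+j\leq k$, the invariant $E_{l,j}$ is constant, and it is zero if $l$ is odd. Moreover:
\begin{itemize}
\item[(a)] if $m=0$, then $Ric(\nu)$ is constant;
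\item[(b)] if $m=n$, then $M$ is a $k$-isoparametric hypersurface, and $Q_i^\nu=0$ for odd $i\leq k$;
\item[(c)] if $m\leq[\frac{2k+1}{3}]$ or $k=n$, then the spectrum of $S_\nu$ is constant and symmetric about $0$, so that $M$ is austere; if in addition $m=2$, $n\geq4$, or $m=3$, $n\geq5$, or $m=4$, $n\geq10$, then $M$ is totally geodesic;
\item[(d)] if $n-m\leq[\frac k3]$ or $k=n$, then the spectrum of $K_\nu^\bot$ is constant.
\end{itemize}
\end{thm}

\begin{rem}
This contains Theorem 1.4 of \cite{Ge}; see Remark \ref{list}. For $k\geq7$, the bounds given there in (c) and (d) are $[\frac{2k-1}{3}]$ and $[\frac{k-1}{3}]$.
\end{rem}

\section{Splitting the shape operator of a tube}

In this section we separate the principal curvatures of $M_t$ that stay bounded as $t\to0$ from those that blow up. The coefficients below agree with those found in Fermi coordinates in \cite{GT} and \cite[Section 2]{Ge}. We obtain them from the Riccati equation for $tS(t)$, as in Ledger's classical recursion for geodesic spheres (see \cite{Gr} for background on tubes). The triangularization at the end is a standard device of matrix perturbation theory \cite{St}.

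\begin{prop}\label{blocks}
Fix $\nu\in\cV_1M$. There are square matrices $X(t)$ and $Y(t)$ of orders $m$ and $n-m$, smooth near $t=0$, with
\begin{equation}\label{XY}
X=tS_\nu+t^2(S_\nu^2+K_\nu^\top)+O(t^3),\qquad
Y=\frac{t^2}{3}K_\nu^\bot+\frac{t^3}{4}\cK_\nu^\bot+O(t^4),
\end{equation}
such that at $\exp(t\nu)$, for small $t>0$ and every polynomial $\phi$,
\begin{equation}\label{trace}
\tr\phi\big(tS(t)\big)=\tr\phi(X)+\tr\phi(Y-I).
\end{equation}
\end{prop}

\begin{proof}
Along $\gamma(t)=\exp(t\nu)$, use a parallel orthonormal frame of $\gamma'^\bot$ adapted to \eqref{split}. If $m=0$ or $m=n$, one of the blocks is absent. The Jacobi operator in the direction $\gamma'$ has matrix $R(t)=K_\nu+t\cK_\nu+O(t^2)$. Varying $\nu$ in $\cV_1M$ gives Jacobi fields that span the tangent spaces of $M_t$, namely the columns of the solution of
\[
J''+RJ=0,\qquad J(0)=\diag(I,0),\qquad J'(0)=\diag(-S_\nu,I).
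\]
They satisfy $J'=-S(t)J$. Differentiating gives $S'=S^2+R$, so $T=tS(t)$ satisfies
\begin{equation}\label{riccati}
tT'=T+T^2+t^2R .
\end{equation}

The last $n-m$ columns of both $J$ and $J''$ vanish at $t=0$. Hence $J=H\diag(I,tI)$, with $H$ smooth and $H=I-t\diag(S_\nu,0)+O(t^2)$. Let $P=\diag(0,I)$. Then $T=-tH'H^{-1}-HPH^{-1}$, which is smooth at $t=0$. As $P$ commutes with $H'(0)$, we have $HPH^{-1}=P+O(t^2)$, and therefore
\[
T=\begin{pmatrix}A&B\\ C&D-I\end{pmatrix},\qquad A=tS_\nu+O(t^2),\qquad B,\,C,\,D=O(t^2).
\]
Since $BC$, $CB$ and $D^2$ are $O(t^4)$, the diagonal blocks of \eqref{riccati} read
\begin{equation}\label{AD}
\begin{aligned}
tA'-A&=A^2+t^2K_\nu^\top+t^3\cK_\nu^\top+O(t^4),\\
tD'+D&=t^2K_\nu^\bot+t^3\cK_\nu^\bot+O(t^4).
\end{aligned}
\end{equation}
Comparing coefficients shows that $A$ and $D$ have the expansions claimed for $X$ and $Y$.

It remains to remove $C$. The matrix equation
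\[
Z=C+DZ-ZA-ZBZ
\]
reduces to $Z=0$ at $t=0$. By the implicit function theorem it has a smooth solution with $Z(0)=0$, and the equation then gives $Z=O(t^2)$. By the choice of $Z$,
\[
\begin{pmatrix}I&0\\-Z&I\end{pmatrix}T\begin{pmatrix}I&0\\Z&I\end{pmatrix}
=\begin{pmatrix}A+BZ&B\\0&D-ZB-I\end{pmatrix}.
\]
Thus \eqref{trace} holds with $X=A+BZ=A+O(t^4)$ and $Y=D-ZB=D+O(t^4)$.
\end{proof}

\section{The case of hypersurfaces}

This section is independent of the others. In \cite{Ge}, Theorem \ref{hyper} is deduced from a result on regular sequences of power sums. We look at poles instead. For $k=1$ this idea is classical in spheres (see \cite[Section 2]{FKM}), and Murphy \cite{Mur} applied it to curvature-adapted hypersurfaces. It works for every $k$, because the leading terms at a pole cannot cancel.

\medskip
\noindent\textbf{Proof of Theorem \ref{hyper}.}
The Jacobi operator is parallel along each normal geodesic, and its eigenvalues lie in a fixed finite set $F$. At $p\in M$, diagonalize $S_\nu$ and $K_\nu$ simultaneously, with eigenvalues $\lambda_i$ and $\kappa_i\in F$. The parallel hypersurface at signed distance $t$ then has principal curvatures $-u_i'(t)/u_i(t)$, where
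\[
u_i''+\kappa_iu_i=0,\qquad u_i(0)=1,\qquad u_i'(0)=-\lambda_i .
\]
The ordered principal curvatures of a connected hypersurface are continuous, so they are constant as soon as their values lie in a countable set.

If the principal curvatures of $M$ are constant, only finitely many pairs $(\lambda_i,\kappa_i)$ occur. Each parallel hypersurface therefore has constant principal curvatures, and hence constant $Q_k$.

Conversely, suppose that $Q_k(t)=\sum_i(-u_i'/u_i)^k$ is independent of $p$ for small $t$. The $u_i$ are entire functions with simple zeros, so $Q_k$ extends to a meromorphic function on $\mathbb C$, which is again independent of $p$. If exactly $r\geq1$ of the $u_i$ vanish at $z$, then $Q_k$ has leading term $r(z-t)^{-k}$ at $z$. So all zeros of all $u_i$, for all $p$, lie in the countable set $\Pi$ of poles of $Q_k$. If $u_i$ vanishes at $z\in\Pi$, then $(\kappa_i,z)$ determines $u_i$ up to a factor, and hence determines $\lambda_i$. If $u_i$ has no complex zero, then, being linear or a combination of two exponentials, it equals $e^{-\lambda_it}$, and $\lambda_i^2=-\kappa_i$. Thus the $\lambda_i$ lie in a countable set independent of $p$. \hfill$\Box$

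\section{The case of general submanifolds}

By Proposition \ref{blocks}, the eigenvalues of $tS(t)$ lie within $O(t)$ of $0$ or within $O(t^2)$ of $-1$. We therefore use polynomials that are flat to suitable orders at these two points. For $l\geq2$, $d=[l/2]$ and $j=0,1,2$, let
\[
\phi_j(x)=\int_0^x s^{\,l-2+j}(1+s)^{d-1}\,ds .
\]

\begin{prop}\label{three}
The coefficient of $t^l$ in the Taylor expansion of $\tr\phi_j(tS(t))$ at $t=0$ is $E_{l,j}$. Consequently, if $Q_{l-1+j},\dots,Q_{l+d-2+j}$ are constant on the tubes, then $E_{l,j}$ is constant, and it is zero if $l$ is odd.
\end{prop}

\begin{proof}
Near $0$ we have, modulo $x^{l+1}$,
\[
\phi_0(x)\equiv\frac{x^{l-1}}{l-1}+\frac{d-1}{l}\,x^l,\qquad
\phi_1(x)\equiv\frac{x^l}{l},\qquad \phi_2(x)\equiv0 .
\]
Near $-1$ we have, modulo $y^{d+1}$,
\[
\phi_j(y-1)\equiv\phi_j(-1)+(-1)^{l+j}\,\frac{y^d}{d}.
\]
Substitute these in \eqref{trace}. The omitted terms do not affect the coefficient of $t^l$, since $X^{l+1}=O(t^{l+1})$, $Y^{d+1}=O(t^{2d+2})$ and $2d+2>l$. By \eqref{XY} and the cyclic invariance of the trace, the coefficients of $t^l$ in
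\[
\frac{\tr X^{l-1}}{l-1},\qquad \tr X^l,\qquad (-1)^l\,\frac{\tr Y^d}{d}
\]
are $Q_l^\nu+b_l$, $Q_l^\nu$ and $c_l$, respectively. Adding the contributions gives \eqref{E}.

The polynomial $\phi_j$ is a linear combination of $x^{l-1+j},\dots,x^{l+d-2+j}$, and $\tr(tS(t))^i=t^iQ_i$. Under the hypothesis, $\tr\phi_j(tS(t))$ is thus a function of $t$ alone, and its Taylor coefficients do not depend on $\nu$. For odd $l$, the invariant $E_{l,j}$ is odd in $\nu$, so the constant is zero.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{main}.}
For $l=1$, Proposition \ref{blocks} gives $tQ_1=-(n-m)+tQ_1^\nu+O(t^2)$, so $Q_1^\nu$ is constant. For $l\geq2$, Proposition \ref{three} shows that $E_{l,1}$ and $E_{l,2}$ are constant. Hence so are $c_l=E_{l,2}$ and $Q_l^\nu=l(E_{l,1}+E_{l,2})$, which proves (i) and (ii). If $Q_{l-1}$ is constant on the tubes too, then $E_{l,0}$ is constant, and hence so is $b_l$. This proves (iii). For odd $l$, all the invariants in question are odd in $\nu$ and therefore vanish. \hfill$\Box$

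\begin{rem}
The binomial sums $\Phi_l(e)$ and $\Psi_l(e)$ computed in \cite[Section 4]{Ge} are, in our terms, the coefficients of $t^l$ in $\tr\phi(tS(t))$ for $\phi=x^l(1+x)^e$ and $\phi=x^{l-1}(1+x)^e$. So the idea of combining consecutive power sums is Ge's. Evaluating the combinations through \eqref{trace} is what removes the combinatorics. Passing to primitives is what saves a hypothesis: $\phi$ need not vanish at $-1$, because $\phi(-1)$ contributes only to the constant term.
\end{rem}

\section{Application to focal submanifolds}

We use two known facts. First, the singular level sets of an isoparametric function on a complete manifold are smooth submanifolds, on which the function attains its maximum or minimum, and the regular level sets are tubes around them \cite{Wa}. Second, the $Q_1,\dots,Q_k$ of a regular level set of a $k$-isoparametric function depend only on the level; conversely, a hypersurface whose nearby parallel hypersurfaces have constant $Q_1,\dots,Q_k$ is \emph{$k$-isoparametric}, that is, locally such a level set \cite[Lemma 2.1]{GTY}.

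\medskip
\noindent\textbf{Proof of Theorem \ref{focal}.}
By these facts, $Q_1,\dots,Q_k$ are constant on the tubes around $M$. If $k=n$, then all $Q_i$ are, by Newton's identities. Minimality is the case $l=1$ of Theorem \ref{main}, and the assertion on $E_{l,j}$ is Proposition \ref{three}. By \eqref{AD}, the coefficient of $t^3$ in $\tr A$ is $Q_3^\nu+\tr(S_\nu K_\nu^\top)+\frac12\tr\cK_\nu^\top$. So the left side of \eqref{cubic} is the coefficient of $t^3$ in $tQ_1=\tr A+\tr D-(n-m)$. It is constant and odd in $\nu$, hence zero.

(a) Here $E_{2,0}=\frac13Ric(\nu)$.

(b) For $i\leq k$, the invariant $Q_i^\nu=\lim_{t\to0^+}Q_i$ is constant, and therefore zero if $i$ is odd. The other nearby parallel hypersurfaces are, locally, the sheets of the tubes, so they too have constant $Q_1,\dots,Q_k$.

(c) The inequality $l+[l/2]\leq k$ is equivalent to $l\leq[\frac{2k+1}{3}]$. By Theorem \ref{main}, $Q_1^\nu,\dots,Q_m^\nu$ are constant, and hence so is the spectrum of $S_\nu$. It is symmetric because $S_{-\nu}=-S_\nu$.

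For the last claim, which \cite{Ge} derives from Bryant's classification of austere subspaces, suppose that the spectrum is not $\{0\}$. Fix $\nu$ and diagonalize $S_\nu$. The space $W=\{S_\eta:\eta\in\cV_pM,\ \eta\perp\nu\}$ has dimension $n-m$, and its nonzero elements all have the same rank. For a unit normal $\eta\perp\nu$, the curve $\cos\theta\,S_\nu+\sin\theta\,S_\eta$ stays in the orthogonal conjugacy class of $S_\nu$. So $S_\eta$ is a commutator with $S_\nu$ and has zero diagonal. This gives $n-m\leq\binom m2$, and in particular $n\leq3$ if $m=2$. If $m=4$, equality is impossible, since symmetric matrices with zero diagonal can have rank $2$ as well as rank $4$; thus $n\leq9$. If $m=3$, take $S_\nu=\diag(\lambda,-\lambda,0)$, and let $u,v,w$ be the $(1,2)$, $(1,3)$, $(2,3)$ entries of an element $S_\eta$ of $W$. For all real $s$,
\[
0=\det(sS_\nu+S_\eta)=s\lambda(v^2-w^2)+2uvw .
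\]
Hence $W$ lies in a union of three lines, and $n\leq4$.

(d) Theorem \ref{main} with $l=2d$ shows that $\tr\big((K_\nu^\bot)^d\big)$ is constant for $1\leq d\leq n-m$. These traces determine the spectrum. \hfill$\Box$

\begin{rem}\label{list}
The identities listed in \cite[Theorem 1.4 (i)--(ix)]{Ge} are recovered as follows. Let $r=l+d$. For $k\geq r-2$ we have $E_{l,0}$. For $k\geq r-1$ we also have $E_{l,1}$, and with it
\begin{align*}
E_{l,0}-(r-1)E_{l,1}&=b_l+rc_l,\\
(l-1)E_{l,0}+(r-1)E_{l,1}&=(l-1)b_l+(r-1)Q_l^\nu-dc_l .
\end{align*}
For $k\geq r$ we have $Q_l^\nu$, $b_l$ and $c_l$ separately. Together with minimality and \eqref{cubic}, these give the whole list. In particular, for $k\geq2$ the Ricci curvature $Ric(\nu)=b_2+3c_2$ is constant, and subtracting $E_{3,0}=0$ from \eqref{cubic} gives $\tr\cK_\nu=0$.
\end{rem}

\end{document}
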